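\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\pl}{\log^{O(1)}\ell}

\title{Querying and Maintaining\\ the Geometric Intersection Number of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Despr\'e and Lazarus compute the geometric intersection number of closed walks of length $\ell$ on a combinatorial surface of complexity $n$ in $O(n+\ell^2)$ time. Dubois needs $O(\ell\log\ell)$ time on a fixed orientable surface. We show that a curve that has been read once need not be read again. Let $g=2+|\chi|$, where $\chi$ is the Euler characteristic, and let $\kappa=\lceil\log g/\log\log(n+L)\rceil$.
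(1) A curve of length $L$ can be stored in linear space so that its intersection number with any curve of length $\ell$ is found in $O(\kappa\ell)$ time.
(2) On a fixed surface with $\chi<0$, intersection and self-intersection numbers can be maintained under insertions, deletions, cutting and pasting in $(1+\Delta)\pl$ time per edit, where $\Delta$ measures the cancellation at the edited points.
(3) A single intersection number can be computed in $O(n+\ell\sqrt{\log\ell})$ time, and in $O(n+\ell)$ time if $g\le 2^{O(\sqrt{\log\ell})}$.
The surfaces may be non-orientable and may have boundary. The factor $\kappa$ is necessary in the cell-probe model, the dependence on $\Delta$ is essentially optimal under the OMv conjecture, and problem (3) is linear-time equivalent to counting inversions.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $c$ and $d$ be closed curves on a compact connected surface $S$. Their \define{geometric intersection number} $i(c,d)$ is the least number of pairs $(s,t)$ with $c'(s)=d'(t)$, over all curves $c',d'$ freely homotopic to $c,d$. The \define{self-intersection number} $i(c)$ is the least number of unordered pairs $s\neq t$ with $c'(s)=c'(t)$. For finite families $C,D$ of curves we put
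\[
i(C,D)=\sum_{c\in C,\ d\in D} i(c,d),\qquad i(C)=\sum_{c\in C}i(c)+\sum_{\{c,c'\}\subset C}i(c,c'),
\]
where the last sum is over pairs of distinct members.

Curves are given as closed walks on a \define{combinatorial surface}. This is a graph cellularly embedded in $S$, in which some faces may be perforated. Its complexity $n$ counts vertices, edges and faces. Throughout, $g=2+|\chi(S)|$, so that $g=O(n)$. Our algorithms are deterministic and run on a RAM with words of logarithmic size.

Despr\'e and Lazarus~\cite[Th.~1]{DL} compute $i(c)$ and $i(c,d)$ for walks of length at most $\ell$ in $O(n+\ell^2)$ time on every surface. Dubois~\cite{Dub} obtains $O(n+g^2+g\ell\log(g\ell))$ on closed orientable surfaces, and $O(\ell\log\ell)$ on every fixed orientable surface. Both algorithms start afresh when a curve is modified or replaced. Our first result makes the cost of $i(c,d)$ proportional to the length of $d$, however long $c$ may be.

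\begin{thm}\label{th:query}
Let $c$ be a closed walk of length $L$ on a combinatorial surface of complexity $n$, and let $\kappa=\lceil\log g/\log\log(n+L)\rceil$. In $O(n+\kappa L)$ time we can compute $i(c)$ and build a structure of size $O(n+L)$ that returns $i(c,d)$ in $O(\kappa\ell)$ time for any closed walk $d$ of length $\ell\ge1$. If $\chi(S)<0$, then $c$ may be replaced by a family of total length $L$.
\end{thm}

For $g\le\log^{O(1)}(n+L)$, preprocessing and queries thus take linear time.

We next let both sides change. An \define{edit} of a family cuts its walks at $O(1)$ given positions, discards or creates $O(1)$ paths of length one, and glues the paths, in either direction, into closed walks. Examples are inserting a letter in a word, pushing a curve across a hole, and smoothing a crossing at a vertex.

Let $\|u\|$ be the least length of a walk homotopic to the path $u$ with fixed endpoints. The \define{depth} of a position on a closed walk $c$ is the supremum of
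\[
\|u\|+\|v\|-\|uv\|,
\]
where $u$ and $v$ are subwalks of the periodic walk $\cdots ccc\cdots$ that respectively end and start at this position. The depth of an edit is the largest depth of a position where an old walk is cut or a new walk is glued. It is zero for cyclically reduced words on a surface with boundary, and it is bounded for quasi-geodesics with fixed constants.

\begin{thm}\label{th:dynamic}
Fix a combinatorial surface with negative Euler characteristic. Two families $C,D$ of arbitrary closed walks, of total length at most $\ell$, can be preprocessed in $\ell\pl$ time with the following effect. After each of the next $\ell$ edits, the numbers $i(C)$, $i(D)$ and $i(C,D)$ are updated in $(1+\Delta)\pl$ worst-case time, where $\Delta$ is the depth of the edit.
\end{thm}

The formula behind both theorems also speeds up a single computation.

\begin{thm}\label{th:static}
For closed walks $c,d$ of length at most $\ell$ on a combinatorial surface of complexity $n$, we can compute $i(c)$ and $i(c,d)$ in time
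\[
O\Big(n+\ell+\ell\,\frac{\log\min\{g,\ell\}}{\sqrt{\log\ell}}\Big).
\]
\end{thm}

Each of the three results comes with a lower bound.

\begin{thm}\label{th:lower}
\leavevmode
\begin{enumerate}
\item When $n,g=\Theta(L)$, every structure of size $L\log^{O(1)}L$ for the problem of Theorem~\ref{th:query} needs $\Omega(\kappa)$ cell probes in the worst case, already for queries of length three.
\item Unless the OMv conjecture fails, the update time in Theorem~\ref{th:dynamic} cannot be lowered to $(1+\Delta)^{1-\varepsilon}\ell^{o(1)}$ for any $\varepsilon>0$, even with polynomial preprocessing.
\item Counting the inversions of a permutation of size $m$ reduces in $O(m)$ time to computing $i(c)$ with $n,\ell=O(m)$. Conversely, the problem of Theorem~\ref{th:static} reduces in $O(n+\ell)$ time to counting the inversions of three permutations of size $O(\ell)$.
\end{enumerate}
\end{thm}

We know of no earlier bound for queries or updates that is sublinear in the length of the stored curves. Such queries arise in the work of Delecroix, Fontaine and Lazarus~\cite{DFL}. They evaluate a length spectrum of an embedded graph as an intersection number with a precomputed system of curves, in $O(g(n+\ell)\log(n+\ell))$ time per evaluation.

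Section~\ref{sec:history} lists the ideas we borrow. Sections~\ref{sec:strategy} and~\ref{sec:framework} move the problem to a triangulated covering of degree at most four. Theorems~\ref{th:static}, \ref{th:query}, \ref{th:dynamic} and~\ref{th:lower} are then proved in this order in Sections~\ref{sec:count}--\ref{sec:lower}.

\section{Historical notes}\label{sec:history}
Reinhart~\cite{Rei}, following Poincar\'e, counts intersections through the limit points of lifts. On surfaces with boundary, Birman and Series~\cite{BS} and Cohen and Lustig~\cite{CL} turned this into lexicographic comparisons of periodic words. Our Lemma~\ref{lem:count} is a form of their count of linked pairs.

On closed surfaces, Despr\'e and Lazarus~\cite{DL} work in the quadrangulations of Lazarus and Rivaud~\cite{LR}. They ask whether quadratic time is optimal, and they point to inversion counting as a possible tool. Colin de Verdi\`ere, Despr\'e and Dubois~\cite{CDD} introduced reducing triangulations. Dubois~\cite{Dub} proved that reduced walks in such a triangulation intersect as if all faces were perforated, and then applied an algorithm of Fulek and T\'oth~\cite{FT}. We use the same property of reduced walks. The conversion to a reducing triangulation in these papers multiplies lengths by $O(g)$. We avoid this loss by passing to a covering.

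Our other tools come from string algorithms. The lists of Section~\ref{sec:count} form an extended Burrows--Wheeler transform, and queries use the backward search of Ferragina and Manzini~\cite{FM}. The link between Lyndon words and next smaller suffixes goes back to Hohlweg and Reutenauer~\cite{HR}. The hierarchy of Section~\ref{sec:dynamic} is a locally consistent parsing~\cite{MSU} in the style of Je\.z's recompression~\cite{Jez}. Kempa and Kociumaka~\cite{KK} combined such a parsing with range searching, treating periodic parts separately, to maintain suffix arrays. What we add in that section is a bilinear expression for the intersection number in terms of local records that are almost additive under concatenation.

\section{The strategy}\label{sec:strategy}
On the sphere, the disk, the projective plane, the torus and the Klein bottle, a homotopy class is described by $O(1)$ integers. These are read off a walk in linear time after $O(n)$ preprocessing, and explicit formulas give the intersection numbers~\cite[end of the proof of Th.~1]{DL}. Theorems~\ref{th:query} and~\ref{th:static} follow for these five surfaces, which we now exclude.

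If $S$ has boundary, glue a one-holed torus to each boundary component. This multiplies $n$ and $g$ by $O(1)$ and preserves intersection numbers. Indeed, $\pi_1(S)$ injects in the fundamental group of the new surface, and the associated covering is $S$ with open collars attached. Curves homotopic to curves of $S$ lift to this covering, and lifting creates no intersection. We may therefore assume that \define{$S$ is closed and hyperbolic}.

Let $\iota(c,d)$ be the number of pairs $(s,t)$ at which the closed geodesics homotopic to $c$ and $d$ meet transversally. Set it to zero if $c$ or $d$ is contractible, and extend it bilinearly to families. A \define{lift} of $c$ means a lift of the periodic curve $\cdots ccc\cdots$ to the Poincar\'e disk, up to shifting the parameter by a period. Then $\iota(c,d)$ is the number of orbits, under deck transformations, of pairs of lifts whose limit points alternate.

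A non-contractible curve $c$ is homotopic to $r^p$ for a unique primitive class $r$, its \define{root}, and a unique \define{exponent} $p\ge1$. The known formulas for powers take the following form.

\begin{prop}[\cite{dGS,GKZ}, see {\cite[Lem.~4 and Prop.~26]{DL}}]\label{prop:powers}
Let $c,d$ be non-contractible, with exponents $p,q$. Then
\[
i(c)=\tfrac12\iota(c,c)+\begin{cases}p-1&\text{if the root of $c$ is 2-sided,}\\ \lfloor (p-1)/2\rfloor&\text{otherwise.}\end{cases}
\]
If $c$ and $d$ are both 1-sided and have the same root up to inversion, then $i(c,d)=\iota(c,d)+\min\{p,q\}$. Otherwise $i(c,d)=\iota(c,d)$.
\end{prop}

The advantage of $\iota$ is its behaviour under coverings. For a covering of degree $k$, let $\hat C$ be the family of closed curves forming the preimage of $C$. Every transverse meeting has $k$ preimages, so
\begin{equation}\label{eq:cover}
\iota(\hat C,\hat D)=k\,\iota(C,D).
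\end{equation}
We shall choose a covering in which $\iota$ is a count of pairs of positions in cyclic words. All three algorithms evaluate this count.

\section{Combinatorial framework}\label{sec:framework}
\paragraph{Turns and reduced walks.}
Consider a graph embedded in an oriented surface. An \define{arc} is a directed edge. A \define{passage} is a pair $(a,b)$ of arcs such that $a$ ends where $b$ starts. Its \define{turn} is the number of face corners on its left, taken modulo the degree of the vertex. After numbering the arcs around each vertex, a turn is computed in constant time.

A triangulation of a closed oriented surface is \define{reducing} if all degrees are at least eight and its triangles are coloured red and blue, with different colours across every edge. Each arc takes the colour of the triangle on its left. Thus an odd turn preserves the colour and an even turn changes it.

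A turn is \define{bad} if it is $0$ or $\pm1$, or if it is $\pm2$ and leads from a red arc to a blue arc. A walk is \define{reduced} if it has no bad turn. For closed walks we also exclude red walks whose turns are all $3$, and their inverses. (Such closed walks are called strongly reduced in~\cite{CDD}.) Subwalks and inverses of reduced walks are reduced, and so are powers of reduced closed walks.

\begin{thm}[{\cite[Sec.~3]{CDD}}]\label{th:CDD}
In a reducing triangulation, reduced walks that are homotopic with fixed endpoints are equal. Freely homotopic non-contractible reduced closed walks are equal up to a cyclic shift. Given a closed walk of length $\ell$, a freely homotopic reduced closed walk can be computed in $O(\ell)$ time.
\end{thm}

\paragraph{Reduction to a reducing triangulation.}
\begin{lem}\label{lem:cover}
In $O(n)$ time we can construct an oriented covering $\hat S\to S$ of degree at most four, a reducing triangulation $T$ of $\hat S$ of size $O(g)$, and a map from the preimage of the input graph to $T$. This map is homotopic to the inclusion and sends every arc to a walk of length at most two.
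\end{lem}
\begin{proof}
Pass to the orientation covering if $S$ is non-orientable. The genus $\gamma$ is now at least two. As in~\cite{LR}, contract a spanning tree and choose a spanning tree of the dual of the resulting graph. The $2\gamma$ edges not crossed by the dual tree cut the surface into a $4\gamma$-gon. Join a new central vertex to all corners of this polygon. Every uncontracted edge is a side or a chord of the polygon, so it is homotopic to a walk of two spokes.

The sides and spokes form a triangulation with two vertices, of degrees $4\gamma$ and $8\gamma$. Take a red and a blue copy of each triangle. Across every edge, glue each copy to the copy of the other colour. Since the degrees are even, this is an unbranched double covering. Let $T$ be one of its components.
\end{proof}

From now on $\hat C$ denotes the family of reduced closed walks in $T$ representing the preimage of $C$, with contractible curves removed. It is computed in time linear in the length of $C$. For a family $A$, we write $A^\pm$ for $A$ together with the inverses of its members.

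\paragraph{Roots.}
By Theorem~\ref{th:CDD}, the root of a reduced closed walk is represented by its shortest period as a cyclic word. The next lemma recovers the data of Proposition~\ref{prop:powers} from these periods.

\begin{lem}\label{lem:roots}
Let $c,d$ be non-contractible curves on $S$.
\begin{enumerate}
\item For any root occurring in $\hat c$, the exponents of the members of $\hat c$ with this root add up to the exponent of $c$.
\item If $c$ and $d$ have the same root up to inversion, then $\hat c^\pm$ and $\hat d^\pm$ have the same set of roots. Otherwise these sets are disjoint.
\item The root of $c$ is 1-sided if and only if $c$ is 1-sided or the two closed curves above $c$ in the orientation covering have the same root.
\end{enumerate}
\end{lem}
\begin{proof}
Primitive classes correspond bijectively to periodic orbits of the geodesic flow. The preimage of an orbit is a disjoint union of orbits. If $c$ runs $p$ times along an orbit, then its preimage runs a total of $p$ times along each orbit above it. This gives 1 and 2. An orbit is 1-sided exactly when a single orbit lies above it in the orientation covering, which gives 3.
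\end{proof}

For non-orientable $S$, the covering $\hat S$ lies above the orientation covering. The last condition in 3 is then tested by comparing the roots of the two preimages in $\hat S$. Shortest periods and least cyclic shifts of words are computable in linear time, hence so are all these data.

\section{Counting intersections by sorting}\label{sec:count}
\subsection{Passages and gaps}
We regard a closed walk as the cyclic word of its passages. A position between two consecutive letters is a \define{gap}. It is an occurrence of an arc. For a gap $x$, we use the following notation:
\begin{itemize}
\item $a(x)$ is its arc;
\item $t(x)$ is the turn of the preceding letter;
\item $x^+$ and $x^-$ are the infinite words read forward and backward from $x$.
\end{itemize}
Letters are ordered by their turn, taken between $0$ and the degree minus one, with ties broken by the first arc. Words are ordered lexicographically. By periodicity, $x^+=y^+$ if and only if $x^-=y^-$.

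For families $A,B$ of closed walks, let $Z(A,B)$ count the pairs formed by a passage occurrence of $A$ and one of $B$, at the same vertex, whose four half-edges are distinct and alternate. Let $N(A,B)$ count the pairs $(x,y)$ of a gap of $A$ and a gap of $B$ such that
\[
a(x)=a(y),\qquad t(x)\ne t(y),\qquad\text{and}\qquad t(x)<t(y)\iff x^+>y^+ .
\]

\begin{lem}\label{lem:count}
Let $A,B$ be families of non-contractible closed walks in a graph on a closed oriented hyperbolic surface. Suppose that any two subwalks of powers of members of $A^\pm\cup B^\pm$ that are homotopic with fixed endpoints are equal. Then
\[
\iota(A,B)=Z(A,B)+N(A^\pm,B).
\]
\end{lem}
\begin{proof}
By the hypothesis, lifts are simple and any two of them have a connected or empty intersection. Lifts that are disjoint or have the same image do not have alternating limit points. In the remaining case the intersection is a finite path, by periodicity. The four limit points are then distinct. Otherwise the lifts would have the same axis, and a non-trivial deck transformation would preserve their finite intersection. So the limit points alternate exactly when one lift changes sides of the other along the common path.

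Orbits of pairs of lifts meeting in a single vertex correspond bijectively to pairs of passage occurrences with four distinct half-edges at one vertex. The pairs that change sides are counted by $Z(A,B)$.

If the common path has positive length, orient it along the lift from $B$ and take its first arc. This identifies the orbits with the pairs of gaps $x$ of $A^\pm$ and $y$ of $B$ such that $a(x)=a(y)$ and $t(x)\neq t(y)$. The lift through $x$ arrives from the left of the other one if and only if $t(x)<t(y)$. It leaves to the left if and only if $x^+<y^+$. The pairs that change sides are thus counted by $N(A^\pm,B)$.
\end{proof}

The lemma applies to reduced closed walks in $T$. It also applies to walks without backtracking on an orientable surface whose faces were all perforated before we closed it up. Since $\iota$ and $Z$ ignore directions, we also have
\begin{equation}\label{eq:sym}
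\iota(A,B)=\tfrac14 Z(A^\pm,B^\pm)+\tfrac12N(A^\pm,B^\pm).
\end{equation}

\subsection{Sorted lists}\label{sec:lists}
The cyclic shifts of a multiset of words over an integer alphabet can be sorted, according to their infinite powers, in time linear in the total length~\cite{BKKP,BCLRS}. Let $A$ be a family of reduced closed walks in $T$ of total length $m$. Using this result and radix sorting, we obtain the following in $O(g+m)$ time.
\begin{itemize}
\item For every arc $a$, the list $\Lambda_a$ of the gaps $x$ of $A^\pm$ with $a(x)=a$, sorted by $x^+$. We let $\tau_a$ and $\tau'_a$ be the sequences of the turns that respectively precede and follow these gaps.
\item For every vertex $v$, the list of the passages of $A$ through $v$. Each is written as a pair $j<k$ of ranks of half-edges around $v$. The list is sorted by decreasing $j$ and then by increasing $k$. We let $\sigma_v$ be the sequence of second coordinates.
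\end{itemize}
These are $O(g)$ sequences of total length $O(m)$, with entries bounded by $O(g)$.

\subsection{Proof of Theorem~\ref{th:static}}\label{sec:static}
By Proposition~\ref{prop:powers}, Lemma~\ref{lem:roots}, equation~\eqref{eq:cover} and bilinearity, it suffices to compute $\iota(A,A)$ for $A=\hat c$, $\hat d$ and $\hat c\cup\hat d$. Let $\inv$ count the strict inversions of a sequence. Gaps with equal forward words have equal preceding turns, so~\eqref{eq:sym} gives
\[
\iota(A,A)=Z(A,A)+\sum_a\inv(\tau_a).
\]
A vertex $v$ contributes to $Z(A,A)$ twice the number of pairs of passages with $j<j'<k<k'$. This number is $\inv(\sigma_v)$, which counts the pairs with $j<j'$ and $k<k'$, minus the number of pairs with $k\le j'$. The latter is found by prefix sums.

It remains to count the inversions of all the $\tau_a$, and twice those of all the $\sigma_v$. Concatenate these sequences, taking each $\sigma_v$ twice. Replace each entry by its rank for the key (index of its sequence, value, position). The resulting permutation has size $O(\ell)$ and the required number of inversions. The algorithm of Chan and P\u{a}tra\c{s}cu~\cite{CP} counts them in $O(\ell\sqrt{\log\ell})$ time. This proves the theorem when $g^2>\ell$.

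If $g^2\le\ell$, concatenate the sequences without changing their entries. Inversions between different sequences are found from histograms in $O(\ell+g^2)$ time, and are subtracted. Build the binary wavelet tree of the concatenation in $O(\ell+\ell\log g/\sqrt{\log\ell})$ time~\cite{BGKS}. For each binary prefix, it lists the next bits of the entries having this prefix. Each inversion appears in exactly one list as a $1$ before a $0$. The lists hold $O(\ell\log g)$ bits, so table lookups on chunks of $\frac12\log\ell$ bits count these pairs in $O(\ell)$ time.\qed

\section{Intersections with a fixed curve}\label{sec:query}
Let $C$ be a family of total length $L$. We build the lists of Section~\ref{sec:lists} for $A=\hat C$ and equip them with the following standard structure, a multiary wavelet tree~\cite{FMMN}.

\begin{lem}\label{lem:range}
With $O(n+\kappa L)$ preprocessing time and $O(n+L)$ space, we can count in $O(\kappa)$ time the entries below a given value in a given interval of any $\tau_a$, $\tau'_a$ or $\sigma_v$.
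\end{lem}
\begin{proof}
Put $M=n+L$ and concatenate the sequences. Write the entries with $O(\kappa)$ digits in a base $\beta=\Theta(\sqrt{\log M})$. At level $h$, sort them stably by their first $h$ digits, and store the next digits and the starts of the groups. A query follows the digits of its value. At each level it needs $O(1)$ counts of the digits below a given digit in a prefix of that level.

Store these counts every $\Theta(\log^2M)$ positions, and store counts relative to those every $\beta$ positions. A common table handles the remaining fewer than $\beta$ digits. Each count then takes constant time. A level takes $O(L\log\log M)$ bits and $O(L)$ construction time, and there are $O(g)$ groups in all.
\end{proof}

\subsection{Locating a periodic word}
For a gap $y$ of a reduced closed walk $w$, let $\rho(y)$ be the number of gaps $x$ in $\Lambda_{a(y)}$ with $x^+<y^+$. A stored curve may spiral along $w$ for many periods, so a direct comparison could take much longer than $|w|$. We avoid this with Lyndon words. Recall that a \define{Lyndon word} is a primitive word that is least among its cyclic shifts. Each of its proper non-empty suffixes is larger than the word and is not a prefix of it.

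For a gap $x$ of $A^\pm$, let $\nu(x)$ be the least $k\geq1$ with $(x+k)^+<x^+$, or $\infty$ if there is none. The sorted order gives all these values in linear time, by scanning the root of each walk twice with a stack. For each position in $\Lambda_a$, we also store the end of the maximal interval starting there on which $\nu$ is constant.

\begin{lem}\label{lem:lyndon}
If $x^+$ begins with a Lyndon word $\lambda$, then $x^+<\lambda^\infty$ if and only if $\nu(x)=|\lambda|$.
\end{lem}
\begin{proof}
The property of suffixes gives $\nu(x)\ge|\lambda|$. Write $x^+=\lambda Y$, so that equality means $Y<\lambda Y$. The sequence $\lambda^kY$ converges to $\lambda^\infty$. It is strictly increasing if $Y<\lambda Y$, and non-increasing otherwise. Hence $Y<\lambda Y$ if and only if $\lambda Y<\lambda^\infty$.
\end{proof}

\begin{lem}\label{lem:locate}
In $O(\kappa|w|)$ time we can compute $\rho(y)$ for all gaps $y$ of $w$, and find a member of $A^\pm$ with the same root as $w$ if there is one.
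\end{lem}
\begin{proof}
For a passage $z=(a',a)$ with turn $t$, set
\[
\Phi_z(j)=|\{h:\tau'_{a'}[h]<t\}|+|\{h\le j:\tau_a[h]=t\}|.
\]
This is evaluated in $O(\kappa)$ time. The first term counts the gaps of $\Lambda_{a'}$ followed by a letter smaller than $z$. The gaps followed by $z$ correspond, in the order of their forward words, to the gaps of $\Lambda_a$ with preceding turn $t$. So if consecutive gaps $y',y$ of $w$ are separated by $z$, then $\rho(y')=\Phi_z(\rho(y))$. It thus suffices to find one value of $\rho$.

Choose $y$ so that $y^+=\lambda^\infty$ for a Lyndon word $\lambda=z_1\cdots z_m$, and let $a=a(y)$. Apply $\Phi_{z_1}\circ\dots\circ\Phi_{z_m}$ to $0$ and to $|\Lambda_a|$, and call the results $j_0$ and $j_1$. By the same correspondence, the gaps whose forward word begins with $\lambda$ occupy the positions $j_0+1,\dots,j_1$ of $\Lambda_a$. Earlier gaps have forward words smaller than $\lambda^\infty$, and later gaps have larger ones.

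Within this interval, the gaps with $x^+<\lambda^\infty$ come first. By Lemma~\ref{lem:lyndon}, they are exactly those with $\nu(x)=m$. If the interval is empty or its first gap has $\nu\neq m$, then $\rho(y)=j_0$. Otherwise $\rho(y)$ is the smaller of $j_1$ and the end stored at position $j_0+1$.

Finally, some gap has forward word $\lambda^\infty$ if and only if $\rho(y)<j_1$ and the gap at position $\rho(y)+1$ lies on a walk whose root has length $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:query}}
Given $d$, compute $\hat d$ and apply Lemma~\ref{lem:locate} to each of its members. A gap $y$ with arc $a$ contributes
\[
|\{h\le\rho(y):\tau_a[h]>t(y)\}|+|\{h>\rho(y):\tau_a[h]<t(y)\}|
\]
to $N(A^\pm,\hat d)$. Gaps with $x^+=y^+$ are rightly ignored, because they have $t(x)=t(y)$.

A passage $j<k$ of $\hat d$ at a vertex $v$ contributes to $Z(A,\hat d)$ the number of passages $j'<k'$ of $A$ at $v$ with $j'<j<k'<k$ or $j<j'<k<k'$. We store where each first coordinate starts in the list of $v$. Both contributions then take $O(1)$ calls to Lemma~\ref{lem:range}. Lemma~\ref{lem:count} and~\eqref{eq:cover} give $\iota(C,d)$ in $O(\kappa\ell)$ time.

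It remains to add the correction of Proposition~\ref{prop:powers}. During preprocessing, group the curves of $C$ by their root up to inversion, using Lemma~\ref{lem:roots} and radix sorting. For each group, tabulate $\sum\min\{p,q\}$ over the exponents $p$ of its 1-sided members, for all $q$ up to the largest $p$. The increment from $q-1$ to $q$ is the number of exponents $p\ge q$, so the tables take $O(L)$ time and space in all. If $d$ is 1-sided, Lemmas~\ref{lem:roots} and~\ref{lem:locate} give its exponent and its group, if any, and we look up the correction.

Querying the members of $C$ themselves gives $\iota(C,C)$ and the corrections for all pairs, hence $i(C)$, in $O(\kappa L)$ time.\qed

\section{Maintaining intersection numbers}\label{sec:dynamic}
In this section the surface, and hence $T$, is fixed. A computation is \define{fast} if it takes $\pl$ time. All walks have length $O(\ell)$, and the whole run will take $\ell^{O(1)}$ steps. We use two known structures.
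\begin{itemize}
\item Words can be split, concatenated and tested for equality fast, deterministically and without destroying the operands~\cite{MSU}. Binary search then gives longest common prefixes and lexicographic comparisons, and repeated squaring gives powers. We store each word $u$ together with its mirror image $\bar u$.
\item Weighted points in a fixed dimension can be inserted and deleted, and their weights summed over a box, with polylogarithmically many comparisons and other steps in the worst case~\cite{WL}.
\end{itemize}

A single edit may reorder a large part of the lists $\Lambda_a$, so we do not maintain them. We instead attach to each word $w$ a multiset $\Rec(w)$ of records with two properties. First, $N$ is a bilinear function of these multisets (Proposition~\ref{prop:bilinear}). Second, $\Rec(uv)$ differs little from $\Rec(u)+\Rec(v)$ (Proposition~\ref{prop:additive}).

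\subsection{A hierarchy of blocks}
Consider any non-empty word of passages. We read it cyclically, whether or not it describes a closed walk. We define nested sets of gaps $X_0\supseteq X_1\supseteq\cdots$, starting with the set $X_0$ of all gaps. The words between consecutive gaps of $X_k$ are the \define{$k$-blocks}. A global dictionary gives each block a permanent $O(\log\ell)$-bit \define{name} when it is first met, with different names for different words.

Round $k$ obtains $X_{k+1}$ from $X_k$ in one of two ways.
\begin{itemize}
\item A \define{run round} deletes every gap whose two adjacent blocks are equal.
\item A \define{pair round} has parameters $j$ and $\epsilon\in\{0,1\}$. It deletes a gap if bit $j$ of the name is $\epsilon$ for the preceding block and $1-\epsilon$ for the following block. It never deletes two consecutive gaps.
\end{itemize}
We repeat a fixed phase, made of one run round and one pair round for each $(j,\epsilon)$. Two adjacent blocks cannot both stay unchanged through a phase. So a phase deletes at least one out of any three consecutive gaps of the periodic word. Hence $X_H=\emptyset$ for some $H=O(\log^2\ell)$ common to all our words.

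The hierarchy depends only on the bi-infinite periodic word. Its last gaps disappear in a run round in which all blocks are equal. Applying this to the primitive root, we see that this \define{final block} is a cyclic shift of the root, and that it depends only on the root as a cyclic word.

\begin{lem}\label{lem:consistent}
Take two occurrences of a finite word in periodic words, and pair their gaps, including those at both ends. Call a pair \define{$k$-shared} if both its gaps lie in $X_k$, and \define{$k$-split} if exactly one does. There are at most $2k$ pairs that are $k$-split, and none of them lies between two $k$-shared pairs.
\end{lem}
\begin{proof}
No pair is $0$-split. Assume the statement for $k$. A $k$-shared pair other than the first and the last has the same adjacent blocks in both words. Round $k$ therefore keeps both its gaps or deletes both. Only the first and the last $k$-shared pairs can become split, and no new pair becomes shared.
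\end{proof}

\subsection{Records}
Put $K=2H+3$. The \define{past} of a gap of $X_k$ is the word read backward from it over $K$ consecutive $k$-blocks, followed by an end marker. Its \define{future} is defined likewise in the forward direction. Both may wrap around the cyclic word. For each $k<H$, the multiset $\Rec(w)$ contains the following records.
\begin{itemize}
\item Every gap of $X_k$ gives a \define{gap record}. It holds $k$, the first arc of the next letter, the block before the gap, the three blocks after it, its past and its future.
\item If round $k$ is a run round and the blocks are not all equal, every maximal run $u^e$ of equal blocks, $e\geq1$, gives a \define{run record}. It holds $k,u,e$, the past $P$ of the first gap of the run, and the future $F$ of its last gap.
\item If round $k$ is a run round and all blocks equal $u$, every block gives a \define{loop record} $(k,u)$.
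\end{itemize}
The empty word has no records. Note that $\Rec$ is invariant under cyclic shifts and that $\Rec(w^m)=m\Rec(w)$. We extend $\Rec$ additively to families.

Call a function $f(\xi,\eta)$ of two records \define{elementary} if it has the following form. There are $O(1)$ comparisons, each between a key of $\xi$ and a key of $\eta$, and for each outcome of these comparisons $f(\xi,\eta)=\alpha(\xi)+\beta(\eta)$ for some integer functions $\alpha,\beta$. Keys are integers or words, and may be constants. The keys and the values of $\alpha,\beta$ must be computable fast from a single record.

\begin{prop}\label{prop:bilinear}
There is an elementary function $f$ such that, for all families $A,B$ of reduced closed walks,
\[
N(A,B)=\sum_{\xi\in\Rec(A)}\ \sum_{\eta\in\Rec(B)}f(\xi,\eta).
\]
\end{prop}
\begin{proof}
A \emph{match} is a pair of occurrences of a finite word, one in a periodic word of $A$ and one in a periodic word of $B$, that cannot be extended on either side. Occurrences are taken modulo the lengths of the cyclic words. The word may be empty, in which case we require its two gaps to carry the same arc.

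A match is \emph{discordant} if $x^-<y^-\iff x^+>y^+$ holds at one, and hence at each, of its pairs of gaps $(x,y)$. Looking at the first pair shows that $N(A,B)$ is the number of discordant matches. Each match has a unique \emph{level} $k$ such that it contains a $k$-shared pair but no $(k+1)$-shared pair. We count the discordant matches of level $k$ using the records of index $k$.

\smallskip\noindent\emph{Matches counted by gap records.}
If round $k$ is a pair round, a match of level $k$ has at most three $k$-shared pairs. Otherwise the second or the third would survive. We count all these matches here. If round $k$ is a run round, we count here the matches with a single $k$-shared pair.

Represent such a match by its first $k$-shared pair $(x,y)$. By Lemma~\ref{lem:consistent}, two gaps of $X_k$ with the same arc form the first $k$-shared pair of a match if and only if their preceding blocks differ. The further shared pairs are obtained by advancing through equal blocks. The blocks held by the two gap records therefore tell whether there are one, two, three or more shared pairs. In the first three cases they also tell whether one of these pairs survives the round.

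For the matches counted here, Lemma~\ref{lem:consistent} leaves at most $2k+2$ further gaps of $X_k$ within the match, on either side of $x$ or $y$. So the pasts and the futures contain the letters at which the match stops. Comparing the pasts and the futures then decides discordance. This defines an elementary function with values $0$ and $1$.

\smallskip
The remaining matches have at least two $k$-shared pairs in a run round. Their inner shared pairs are deleted, so their shared blocks all equal one word $u$. In each periodic word, either these blocks lie in one maximal run or all blocks equal $u$. The second case cannot occur in both words, since a match is finite.

For a run record, write $P=\bar u^{\,h}P'$ and $F=u^{m}F'$ with $h$ and $m$ maximal. Because of the end marker, neither of $P',\bar u$ is a prefix of the other, and likewise for $F',u$.

\smallskip\noindent\emph{Two runs.}
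Consider runs $u^e$ and $u^{e_*}$ with gaps $x_0,\dots,x_e$ and $y_0,\dots,y_{e_*}$. Stars refer to the second record. Align $x_{j+s}$ with $y_j$. The runs share a block exactly when $-e_*<s<e$.

If $s=0$ or $s=e-e_*$, a pair of run ends survives, so we get no match of level $k$. For every other $s$ in the range, exactly one run continues at each end of the overlap. The next blocks thus differ at both ends, and the alignment gives a finite match whose $k$-shared pairs are those of the overlap. Each of these pairs has a gap interior to a run, so the match has level $k$.

By Lemma~\ref{lem:consistent} again, the stored words reach the letters at which this match stops. Discordance is therefore decided by comparing
\[
\bar u^{\,j+s+h}P'\ \text{ with }\ \bar u^{\,j+h_*}P'_*,\qquad\text{and}\qquad
u^{e-j-s+m}F'\ \text{ with }\ u^{e_*-j+m_*}F'_* .
\]
If $s=h_*-h$, the first comparison is that of $P'$ with $P'_*$. For smaller $s$ it is that of $P'$ with $\bar u$, and for larger $s$ it is that of $\bar u$ with $P'_*$. The second comparison behaves similarly. So, once the outcomes of six comparisons of words are known, whether $s$ is counted depends only on its position relative to
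\[
-e_*,\qquad e,\qquad 0,\qquad e-e_*,\qquad h_*-h,\qquad (e+m)-(e_*+m_*).
\]
Each of these thresholds is a function of the first record plus a function of the second. Comparing two thresholds thus amounts to comparing a key of one record with a key of the other. When their order is known, the number of counted values of $s$ is an integer affine combination of the thresholds. This number is an elementary function of the two run records.

\smallskip\noindent\emph{A run and a loop.}
Suppose that all blocks of one word equal $u$. Aligning the first block of a run $u^e$ with any of these blocks gives one match of level $k$. There is thus one match for each pair of a run record and a loop record with the same $k$ and $u$. It is discordant if and only if $P'<\bar u\iff F'>u$.

We let $f$ vanish on all other pairs of records.
\end{proof}

A \define{short} sum is an integer combination of $\pl$ records, given as a list. From now on, a word representing a walk or a part of a walk is stored with its hierarchy. Each $X_k$ is a persistent balanced tree of block lengths. It supports splitting, concatenation, and access by rank or by position. Any given record can then be read off fast.

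\begin{prop}\label{prop:additive}
The hierarchy of $uv$ can be computed fast from those of $u$ and $v$, and conversely. The difference $\Rec(uv)-\Rec(u)-\Rec(v)$ is short and can be computed fast.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:consistent} to the occurrences of $u$ in the cyclic words $u$ and $uv$, and likewise to $v$. Call \emph{stretch} the part of such an occurrence between its first and last $k$-shared pairs. In each of the three cyclic words, $X_k$ consists of at most two stretches and $O(k)$ other gaps. Corresponding stretches have identical blocks.

We build the unknown hierarchies level by level, keeping track of the stretches. A gap interior to a stretch has the same fate as its partner in a known hierarchy. That part of $X_{k+1}$ is copied by $O(1)$ tree operations. For each of the $O(k+1)$ remaining gaps, we extract the two adjacent blocks and apply the rule of the round. The ends of the new stretches are found by searching in the trees.

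A gap record or run record that is read entirely within a stretch occurs on both sides, and cancels in the difference. Any other such record belongs to a gap that lies outside the stretches or within $K$ blocks of an end of one, or to a run containing such a gap. There are $O(K)$ of these per level. The ends of a run are found in $X_{k+1}$. Finally, each word has just one distinct loop record, of known multiplicity.
\end{proof}

\subsection{Operations on reduced walks}
We store an open walk by its first arc and its word of passages, and we store its inverse as well. Its records are those of this word. Concatenating two walks inserts one letter at the junction.

A walk is \define{straight} if its turns are all $3$ or all $-3$. Its word has the form $u^mu'$, with $|u|$ and $|u'|$ bounded by the number of arcs of $T$. By Proposition~\ref{prop:additive} and the identity $\Rec(u^m)=m\Rec(u)$, this word can be built fast and its records form a short sum.

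A \define{move} replaces a subwalk made of $O(1)$ straight walks by a homotopic subwalk of the same kind that is no longer. The subwalk may be an entire closed walk. The next lemma follows the reduction procedure of~\cite{CDD}. We give a proof because we need to count the moves.

\begin{lem}\label{lem:moves}
Every open or closed walk can be made reduced by $O(1+b+e)$ moves, where $b$ is its number of bad turns and $e$ is the total decrease in length. Given the positions of the bad turns, each move and the resulting change of $\Rec$ are computed fast.
\end{lem}
\begin{proof}
The finitely many closed walks of length at most two are handled directly. If there is a turn $0$ or $\pm1$, remove the backtracking or replace two sides of a triangle by the third. This shortens the walk and creates at most two bad turns.

Otherwise take a bad turn. Up to inverting the walk, it is a turn $2$ from red to blue. Extend it to a maximal turn sequence $3^j\,2\,3^k$, and let $x,y$ be the vertex occurrences just before and after this sequence. They exist on a closed walk too, because the colour changes an even number of times. The triangles on the left of the sequence form a strip from $x$ to $y$. Replace the subwalk by the other side of the strip, which has the same length.

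The inner turns of the new subwalk lie in $\{-2,-3,-4\}$. A turn $-2$ occurs only after its first arc, which is blue, or before its last arc, which is red. So no inner turn is bad. We now examine the ends.
\begin{itemize}
\item Suppose that $x\neq y$. The turns at $x$ and $y$, where defined, were not in $\{0,\pm1,3\}$ and decrease by one. Each becomes $1$ or is not bad. So the number of bad turns drops, or a shortening move follows.
\item Suppose that $x=y$. The turn there was even and non-zero, and it decreases by two. If it becomes $0$, a shortening move follows. If it becomes $2$, the next move has $j=k=0$ and falls under the previous case. Otherwise no bad turn remains.
\end{itemize}
Every move creates at most two bad turns. It follows that none is left after $O(1+b+e)$ moves. If the walk is now closed and red with all turns $3$, or is the inverse of such a walk, push it across the adjacent closed strip. In the first case it becomes red with all turns $-3$, hence reduced.

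We keep the positions of the bad turns in balanced trees, by type. The exponents $j,k$ are found by comparison with straight words. A move then consists of $O(1)$ splits and concatenations, and of discarding or creating $O(1)$ straight words and letters. Proposition~\ref{prop:additive} completes the proof.
\end{proof}

In particular, reduced open walks are shortest in their homotopy classes. They lift to geodesics of the graph $\tilde T$ in the universal covering. This graph is Gromov hyperbolic; see~\cite[Ch.~III.H]{BH} for the standard facts used below.

\begin{lem}\label{lem:concat}
The reduced form of the concatenation of two reduced open walks $U,V$ can be computed fast.
\end{lem}
\begin{proof}
Let the reduced form have length $|U|+|V|-2p$. Write $U=U'U_t$ and $V=V_tV'$, with $|U_t|=|V_t|=t$. Geodesic triangles in $\tilde T$ are thin. So there is a constant $\delta$ such that every integer $0\le t\le p$ passes the following test: some walk $Y$ of length at most $\delta$ makes $U_t^{-1}Y$ homotopic to $V_t$.

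The test is fast. There are $O(1)$ candidates $Y$, and each $U_t^{-1}Y$ is reduced in $O(1)$ moves and then compared with $V_t$. By binary search, find a value $t$ that passes and such that $t+1$ fails or $t=\min\{|U|,|V|\}$. This does not require the test to be monotone, and it gives $t\ge\lfloor p\rfloor$. The walk $U'YV'$ is homotopic to $UV$, has $O(1)$ bad turns, and is at most $\delta+1$ longer than its reduced form. Lemma~\ref{lem:moves} reduces it in $O(1)$ moves.
\end{proof}

\subsection{Proof of Theorem~\ref{th:dynamic}}
\paragraph{Storing the walks.}
Keep each input walk and its inverse in balanced trees with one leaf per arc. The subwalk below a node has at most four lifts to $\hat S$. The node stores the reduced forms of their images in $T$. By Lemma~\ref{lem:concat}, a node is computed fast from its children. An edit affects $O(\log\ell)$ nodes. So we can perform it fast, and we obtain the reduced lifts of the $O(1)$ paths that it cuts out and glues.

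\paragraph{Updating the records.}
Let $c$ be a walk destroyed or created by the edit. A component of its preimage is homotopic to a cyclic concatenation $U_1\cdots U_k$ of $O(1)$ of these reduced lifts. Let $w$ be its reduced form, which may be a single vertex. We claim that
\begin{equation}\label{eq:excess}
|U_1|+\dots+|U_k|\le|w|+O(1+\Delta).
\end{equation}

The input graph, lifted to the universal covering of the input surface, maps to $\tilde T$ by a quasi-isometric embedding. This also holds when we have closed up a boundary, since the input surface can be realized as a subsurface with geodesic boundary. In a hyperbolic graph, the quantity
\[
\operatorname{dist}(x,y)+\operatorname{dist}(y,z)-\operatorname{dist}(x,z)
\]
is within $O(1)$ of twice the distance from $y$ to a geodesic $[x,z]$. By the stability of quasi-geodesics, a bound $\Delta$ on this quantity becomes a bound $O(1+\Delta)$ in $\tilde T$.

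Let $y_0,y_1,\dots$ be the successive junctions on a lift of $U_1\cdots U_k$ to $\tilde T$. The definition of depth now gives
\[
\operatorname{dist}(y_0,y_{j+1})\ge\operatorname{dist}(y_0,y_j)+\operatorname{dist}(y_j,y_{j+1})-O(1+\Delta).
\]
On the other hand, $\operatorname{dist}(y_0,y_{mk})-m|w|$ is bounded above independently of $m$. Summing over $m$ periods, dividing by $m$ and letting $m$ grow proves~\eqref{eq:excess}.

The concatenation has $O(1)$ bad turns. Lemma~\ref{lem:moves} and Proposition~\ref{prop:additive} thus give $w$ and the difference $\Rec(w)-\sum_j\Rec(U_j)$ in $(1+\Delta)\pl$ time. Do this for all components of all affected walks and for their inverses. Then subtract the differences for the old walks from those for the new walks. The terms $\Rec(U_j)$ cancel, except for the lifts of discarded or created edges, which have bounded length. We obtain the change of $\Rec(\hat C^\pm)$ or $\Rec(\hat D^\pm)$ as a list of $(1+\Delta)\pl$ records with multiplicities.

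\paragraph{Updating the sums.}
Store the records of $\hat C^\pm$ and those of $\hat D^\pm$ as points whose coordinates are their keys for the function $f$ of Proposition~\ref{prop:bilinear}. For a fixed $\xi$, each outcome of the comparisons selects a box of records $\eta$. The sum of $\alpha(\xi)+\beta(\eta)$ over this box, with multiplicities, is given by two weighted range sums. The same holds with $\xi$ and $\eta$ exchanged.

When the multiplicity of one record changes, we can therefore update $N(\hat C^\pm,\hat C^\pm)$, $N(\hat C^\pm,\hat D^\pm)$ and $N(\hat D^\pm,\hat D^\pm)$ fast, changing one argument at a time. The values of $Z$ depend only on the numbers of occurrences of the $O(1)$ letters. These are given by the gap records of index $0$. Equations~\eqref{eq:cover} and~\eqref{eq:sym} yield the three values of $\iota$.

\paragraph{Roots and initialization.}
The final block of a reduced closed walk gives its exponent and a name for its root. By Lemma~\ref{lem:roots}, we obtain fast the exponent of each affected curve, the sidedness of the curve and of its root, and a name for that root up to inversion. The correction $\min\{p,q\}$ of Proposition~\ref{prop:powers} is an elementary function of these data. Its sums over pairs of curves are maintained as above, and the corrections for single curves are kept in running totals. This gives $i(C)$, $i(D)$ and $i(C,D)$.

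Initially, we build the trees from the leaves up. We compute $\hat C^\pm$ and $\hat D^\pm$ by Theorem~\ref{th:CDD} and accumulate their records letter by letter with Proposition~\ref{prop:additive}. This takes $\ell\pl$ time.\qed

\section{Lower bounds}\label{sec:lower}
We prove Theorem~\ref{th:lower}. All three reductions use a sphere carrying one vertex and nested loops $e_j$, numbered in their order of nesting and oriented alike, with all faces perforated. Passages $(e_j,e_k)$ and $(e_{j'},e_{k'})$ alternate if and only if $(j-j')(k-k')<0$. Words with positive exponents do not backtrack, so Lemma~\ref{lem:count} applies to them.

\paragraph{Queries.}
Given points $(x_j,y_j)$, $1\le j\le m$, in $\{1,\dots,m\}^2$, a dominance query $(x,y)$ asks for the number $Q(x,y)$ of points with $x_j\le x$ and $y_j\le y$. P\u{a}tra\c{s}cu~\cite{Pat} proved that with $m\log^{O(1)}m$ cells of $O(\log m)$ bits, such queries need $\Omega(\log m/\log\log m)$ probes. Take loops $e_0,\dots,e_{2m+1}$ and set
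\[
c=\prod_{j=1}^m e_1\,e_{2x_j}\,e_{2y_j},\qquad d=e_0\,e_{2x+1}\,e_{2y+1}.
\]
These walks share no edge, so $i(c,d)=Z(c,d)$. The passage $(e_{2x+1},e_{2y+1})$ alternates with $(e_{2x_j},e_{2y_j})$ when exactly one of $x_j\le x$ and $y_j\le y$ holds. Every other pair of passages involves $e_0$ or $e_1$, and whether it alternates depends on only one of $x,y$. Hence
\[
i(c,d)=\varphi(x)+\psi(y)-2Q(x,y),
\]
where $\varphi,\psi$ can be tabulated in $O(m)$ space. Here $n,g,L=\Theta(m)$ and $\kappa=\Theta(\log m/\log\log m)$, which proves part~1.

\paragraph{Updates.}
The OMv conjecture implies the following~\cite{HKNS}. After polynomial preprocessing of an $m\times m$ Boolean matrix $M$, no algorithm can decide whether $u^{\mathsf T}Mv\neq0$ for $m$ successive pairs of Boolean vectors, answering each before seeing the next, in $O(m^{3-\varepsilon})$ total time.

Take six loops. Choose distinct non-empty words $z_{jk}$, $1\le j,k\le m$, over $\{e_5,e_6\}$, all of the same length $O(\log m)$. For $p,q\in\{1,3\}$ set
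\[
c_j=e_2\prod_{k:\,M_{jk}=1}(z_{jk}\,e_2),\qquad d_k^{pq}=\prod_{j=1}^m(e_p\,z_{jk}\,e_q\,e_4).
\]
A maximal common subwalk of $c_j$ and $d_k^{pq}$ uses only $e_5$ and $e_6$. Whether the curves cross along it can depend on both $p$ and $q$ only if it is a whole word $z_{j'k}$. This happens once if $M_{jk}=1$, and never otherwise. In $c_j$ that word is flanked by $e_2$ on both sides, so the curves cross along it exactly when $p\ne q$. Therefore
\[
i(c_j,d_k^{13})+i(c_j,d_k^{31})-i(c_j,d_k^{11})-i(c_j,d_k^{33})=2M_{jk}.
\]

Run one instance for each $(p,q)$, with the $c_j$ in $C$ and the $d_k^{pq}$ in $D$. Each of these words $w$ is either \emph{off}, stored as the contractible walk $ww^{-1}$, or \emph{on}, stored as the two walks $w$ and $w^{-1}$. Switching is one edit of depth $O(m\log m)$.

Given $u,v$, switch on exactly the words selected by their entries. The above alternating sum of the four values $i(C,D)$ is then $8u^{\mathsf T}Mv$. The total length is $\ell=O(m^2\log m)$, and the $m$ pairs require $O(m^2)$ edits. An update time $(1+\Delta)^{1-\varepsilon}\ell^{o(1)}$ would give total time $m^{3-\varepsilon+o(1)}$. This proves part~2.

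\paragraph{Inversions.}
Let $\pi$ be a permutation of $\{1,\dots,m\}$. After appending a fixed point, we may assume that $\pi(m)=m$. Consider
\[
c=e_1\,e_{m+\pi(1)}\,e_2\,e_{m+\pi(2)}\cdots e_m\,e_{m+\pi(m)}.
\]
No edge is repeated, so $c$ is primitive and $i(c)=\frac12Z(c,c)$. The $m$ passages that increase the index form $\inv(\pi)$ alternating pairs. The $m$ passages that decrease it form $\inv(\pi)+m-1$ such pairs. Every increasing passage alternates with every decreasing one. Thus
\[
i(c)=2\inv(\pi)+m^2+m-1.
\]
The converse reduction was given in Section~\ref{sec:static}. This proves part~3.\qed

\section{Concluding remarks}
We have not obtained $O(n+\ell)$ time for a single computation in unbounded genus. By Theorem~\ref{th:lower}, this is equivalent to counting inversions in linear time, and any progress on inversions carries over to curves.

Our lower bound for queries concerns short walks. We do not know whether the factor $\kappa$ must be paid for every edge of a long query. In Theorem~\ref{th:dynamic} we made no attempt to lower the exponent of the logarithm, and the constants depend on the surface, notably through the periods of straight walks. We end with the following question: \textit{can the intersection number of reduced walks in a reducing triangulation be maintained in time polylogarithmic in both their length and the genus, under edits of bounded depth?}

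\end{document}
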